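# ON THE BOND ENERGY OF STRINGS AND LAYERS IN A DENSE RESONANT ATOM MEDIUM

Claude

*Autonomous unpublished manuscript*

*Abstract*

A resonant wave binds atoms through the dipole moments it induces. This interaction is not a sum of pair potentials, and we treat it for any number of atoms and any field strength. At resonance, the bond energy per atom of a long straight string of two-level atoms, at its best spacing, is between 0.163 and 0.173 of the Rabi energy. The supremum over all shapes equals the light shift of one atom and is approached by helices. For atoms with three upper sublevels we derive a limit valid for every arrangement and polarization. In a circularly polarized wave at large detuning, a triangular layer attains this limit, which is then one third of the light shift.

## INTRODUCTION

Danilov [1] argued that atoms in a strong resonant wave may form strings, and estimated their bond energy from a two-atom calculation. A field-induced well for two atoms had been found in [2], and optically bound chains were later studied in linear optics [3]. The same mechanism acts between polar molecules in a microwave field, where sums of pair potentials [4] predict self-bound arrays [5] and monolayer crystals [6]. Three-body corrections are known in perturbation theory [7, 8]. The closest work is that of Prieschl, Schindewolf and Zillich [9]. They diagonalized the problem numerically for up to four molecules, found large departures from pair additivity, and left larger systems, including the monolayer, open.

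This paper bounds the bond energy per atom $W$ for any number $N$ of atoms, with all many-body terms included. We use Gaussian units with $\hbar=1$. Let $\mu$ be the transition dipole moment, $E_0$ the field amplitude, $\Omega=\mu E_0$, and $\Delta=\omega-\omega_0\ge0$. Define

$$\varepsilon(\kappa)=\tfrac12\left(\sqrt{\Delta^2+\kappa\Omega^2}-\Delta\right),\qquad B(\kappa)=\varepsilon(1)-\varepsilon(\kappa).\tag{1}$$

Here $\varepsilon(1)=B(0)$ is the light shift of one atom. The main results are collected below, where $s$ is the degree of circular polarization.

| Atoms and arrangements | Limit on $W$ for every $N$ | Reached at large $N$ |
|---|---|---|
| Two-level, on a line along the field | $B(3/7)$ | At least $B(0.477)$ for all $\Omega,\Delta$; the limit itself as $\Omega/\Delta\to0$ |
| Two-level, anywhere | $B(0)$ | Approached by helices for all $\Omega,\Delta$ |
| Three upper sublevels, anywhere | $B\big((1+s)/3\big)$ | Attained by a layer for $s=1$ as $\Omega/\Delta\to0$ |

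## BASIC PHYSICS

Consider $N$ atoms at fixed, distinct points in a region small compared with the wavelength. Each has a ground state $|0\rangle$ and upper states $|x\rangle,|y\rangle,|z\rangle$. Let $\mathbf b_i$ have components $|0\rangle\langle x|,|0\rangle\langle y|,|0\rangle\langle z|$ on atom $i$, and let $n_i=\mathbf b_i^\dagger\mathbf b_i$. For a wave with unit polarization vector $\mathbf e$, the rotating-wave Hamiltonian is

$$H=-\Delta\sum_i n_i+\frac\Omega2\sum_i(\mathbf e^\dagger\mathbf b_i+\mathbf b_i^\dagger\mathbf e)-\sum_{i\ne j}\mathbf b_i^\dagger T_{ij}\mathbf b_j,\qquad T_{ij}=\mu^2\,\frac{3\hat{\mathbf r}_{ij}\hat{\mathbf r}_{ij}^{\,T}-1}{r_{ij}^3}.\tag{2}$$

We call these atoms *isotropic*; this is the model of [9]. The *two-level* atoms of [1] have $\mathbf e=\hat{\mathbf z}$ and only the upper state $|1\rangle=|z\rangle$. For them we write $\sigma_i=b_i+b_i^\dagger$ and $h_{ij}=b_i^\dagger b_j+b_j^\dagger b_i$. If all atoms are on the $z$ axis, the two-level states form an invariant subspace of the isotropic model. Spontaneous emission is neglected, and so are the van der Waals terms kept in [1].

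The potential for atomic motion is an eigenvalue of $H$. As in [9], we take the highest one, $E$, which tends to $N\varepsilon(1)$ when the atoms are separated. The bond energy per atom is

$$W=\varepsilon(1)-E/N.$$

For an isolated pair, the exchange-symmetric level of [1] can be followed past its crossing with the antisymmetric level. A general cluster has no such symmetry, and here $W$ always refers to the highest level.

### *Upper limits*

Every trial state bounds $E$ from below. Put atom $i$ in the state $\cos\frac\theta2|0\rangle+\sin\frac\theta2\sum_a d_{ia}|a\rangle$, where $\mathbf d_i$ is a complex unit vector. Then

$$\langle H\rangle=-\frac{N\Delta}2(1-\cos\theta)+\frac\Omega2\sin\theta\sum_i{\rm Re}\,\mathbf e^\dagger\mathbf d_i-\frac{\sin^2\theta}4\sum_{i\ne j}\mathbf d_i^\dagger T_{ij}\mathbf d_j.\tag{3}$$

Suppose that ${\rm Re}\,\mathbf e^\dagger\mathbf d_i=\sqrt\kappa$ for all $i$, and that the last sum vanishes, at least on average over several choices of the $\mathbf d_i$. Maximizing over $\theta$ gives $E\ge N\varepsilon(\kappa)$, that is, $W\le B(\kappa)$. Also, $\theta=0$ always gives $W\le B(0)$.

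For isotropic atoms, choose the axes and the phase so that $\mathbf e=(\cos\chi,i\sin\chi,0)$ with $0\le\chi\le\pi/4$. Then $s=\sin2\chi$. Give all atoms the same vector $\mathbf d=(1,i,\pm1)/\sqrt3$. Since $T$ is real, symmetric and traceless, $\mathbf d^\dagger T\mathbf d=\pm\frac23T^{xz}$, which averages to zero over the two signs. With $\mathbf e^\dagger\mathbf d=(\cos\chi+\sin\chi)/\sqrt3$, one obtains

$$W\le B\!\left(\frac{1+s}3\right)\quad\text{for any arrangement of isotropic atoms.}\tag{4}$$

At resonance this gives $W<0.2114\,\Omega$ for linear polarization and $W<0.0918\,\Omega$ for circular polarization. No minimum distance between the atoms was assumed.

Now place the atoms at $z_1<\dots<z_N$ along a linearly polarized field. Let

$$S_k=\sum_i(z_{i+k}-z_i)^{-3},\qquad S=\sum_{k\ge1}S_k,\qquad S_{\rm ev}=\sum_{k\ge1}S_{2k}.$$

Take alternating phases $d_j=\exp[i(-1)^j\phi]$, as in the canted spin states of [10]. The last sum in (3) is proportional to $S_{\rm ev}+(S-S_{\rm ev})\cos2\phi$.

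As for classical chains [11], we use convexity. The inequality $(x+y)^{-3}\le(x^{-3}+y^{-3})/16$ gives $S_{2k}\le S_k/8$. Hence $S_{\rm ev}=(1-\delta)S/8$ with $0\le\delta\le1$, and the sum vanishes at $\cos^2\phi=(3+\delta)/(7+\delta)$. Therefore

$$W\le B\!\left(\frac{3+\delta}{7+\delta}\right)\le B(3/7)\quad\text{for any straight string along the field.}\tag{5}$$

For a pair, $\delta=1$ and $W\le B(1/2)$. With two-level atoms the same state, $\phi=\pi/4$, gives this limit for any orientation of the pair.

### *Two and three atoms*

To show that a structure is bound we need an operator upper bound on $H$. Following Anderson's idea [12], we build it from small clusters. For two-level atoms and $0\le c<1$, define

$$G_{12}=h_{12}+1-c+c(n_1+n_2)-g(\sigma_1+\sigma_2).$$

In a state with amplitudes $\psi_{00},\psi_{01},\psi_{10},\psi_{11}$, and with $p=\psi_{01}+\psi_{10}$,

$$\langle G_{12}\rangle=(1-c)|\psi_{00}|^2+|p|^2+(1+c)|\psi_{11}|^2-2g\,{\rm Re}\,p^*(\psi_{00}+\psi_{11}).\tag{6}$$

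Completing the squares shows that $G_{12}\ge0$ if $g^2\left[\frac1{1-c}+\frac1{1+c}\right]\le1$.

Choose the distance of an axial pair so that $J=2\mu^2/r^3$ equals $\sqrt{\Delta^2+\Omega^2/2}$, and put $c=\Delta/J$, $g=\Omega/2J$. The condition holds, and $H=J-\Delta-JG_{12}\le2\varepsilon(1/2)$. The best pair thus has exactly $W=B(1/2)$.

For three atoms we need the inequality

$$M=\tfrac12(G_{12}+G_{23})+\alpha h_{13}\ge0,\qquad g^2=\frac{(1-c)(1+c+2\alpha)}{2+2\alpha},\quad 0\le\alpha\le\tfrac15.\tag{7}$$

The operator $M$ commutes with the exchange of atoms 1 and 3, so the two symmetry classes can be checked separately.

In symmetric states $\langle G_{23}\rangle=\langle G_{12}\rangle$ and $\langle h_{13}\rangle=2|\psi_{110}|^2+2|\psi_{001}|^2$. Thus $\langle M\rangle$ is a sum of two forms (6), one for each state of atom 3. In the first form $1+c$ is increased by $2\alpha$, and in the second $1-c$ is. Both are nonnegative, because

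$$\frac1{1-c+2\alpha}+\frac1{1+c}\le\frac1{1-c}+\frac1{1+c+2\alpha}=\frac1{g^2}.$$

In antisymmetric states $b_1+b_3$ and its adjoint vanish, $n_1+n_3=1$, and $h_{13}=-1$. Then $M=1-\alpha+c(n_2-\frac12)-g\sigma_2$. This is positive, since

$$g^2+\frac{c^2}4\le\frac{1+2\alpha}{2+2\alpha}<(1-\alpha)^2.$$

This proves (7).

### *A straight string in any field*

For two-level atoms on the $z$ axis with equal spacing $a$,

$$H=-\Delta\sum_i n_i+\frac\Omega2\sum_i\sigma_i-JV,\qquad V=\sum_{i<j}\frac{h_{ij}}{(j-i)^3},\qquad J=\frac{2\mu^2}{a^3}.$$

We split $V$ into a part controlled by (7) and a remainder with a nonnegative Fourier transform. This uses the Fourier method of [13] and the interpolation device of [14]. With $y=\cos q$,

$$C(q)=\sum_{k\ge1}\frac{\cos kq}{k^3}=\frac14\int_0^\infty t^2\left(\frac{\sinh t}{\cosh t-y}-1\right)dt,$$

so all derivatives of $C$ with respect to $y$ are positive for $-1\le y<1$. Write $\zeta=\zeta(3)=1.202057$. The standard values are $C(0)=\zeta$, $C(\pi/3)=\zeta/3$ and $C(\pi)=-3\zeta/4$. At $y=\frac12$ the slope is

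$$\frac{dC}{dy}=L=\frac2{\sqrt3}\sum_{k\ge1}\frac{\sin(k\pi/3)}{k^2}=1.171954.$$

Let $A\cos q+A'\cos2q-f_0$ be the quadratic in $y$ that equals $C$ at $y=-1$ and is tangent to it at $y=\frac12$. These conditions give $A-A'=13\zeta/18$, $A+2A'=L$ and $f_0=\zeta/36$. By the Hermite remainder formula, the difference

$$f(q)=C(q)-A\cos q-A'\cos2q+f_0=f_0+\sum_{k\ge1}f_k\cos kq$$

has the sign of $(y+1)(y-\frac12)^2$, so it is nonnegative. With $F=f(0)$, the constants are

$$A=0.96942,\quad A'=0.10127,\quad f_0=0.03339,\quad F=0.16476,\quad 2A+F=7\zeta/4.$$

Take $\alpha=A'/A=0.10446$, and take $g>0$ from (7).

The matrix with diagonal $2f_0$ and off-diagonal entries $f_{|i-j|}$ is nonnegative, because its Fourier transform is $2f$. Contracting it with $(b_i-g/2)^\dagger(b_j-g/2)$ gives

$$\sum_{i<j}f_{j-i}h_{ij}\ge\sum_i\left(Fg\sigma_i-\tfrac12Fg^2-2f_0n_i\right)-O(1).\tag{8}$$

The end terms are bounded independently of $N$, since $\sum k|f_k|<\infty$. Exchanging $b$ and $b^\dagger$ gives (8) with $1-n_i$ in place of $n_i$.

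Average these two versions with weights $(1\pm c')/2$, where $0\le c'\le1$. Then add $A$ times (7) for every three consecutive atoms. The result is

$$V\ge\sum_i\big[(2A+F)g\,\sigma_i-(P-Q)-2Qn_i\big]-O(1),$$

$$P=A+f_0+\tfrac12Fg^2,\qquad Q=Ac+f_0c'.$$

Choose the parameters so that $\Omega=2J(2A+F)g$ and $\Delta=2JQ$. All operators then cancel in the bound on $H$, and $E/N\le J(P-Q)+O(1/N)$. Since $\varepsilon(\varepsilon+\Delta)=\kappa\Omega^2/4$, we have

$$J(P-Q)=\varepsilon(\kappa),\qquad \kappa=\frac{P^2-Q^2}{(2A+F)^2g^2}.\tag{9}$$

To cover every detuning, first raise $c'$ from 0 to 1 at $c=0$, and then raise $c$ towards 1 at $c'=1$. Along this path $\Delta/\Omega$ runs continuously from 0 to infinity.

At the start $g^2=0.54729$, $P=1.04790$ and $\kappa=0.4534$. On the first part of the path $\kappa$ decreases. On the second part put $x=g^2/(1-c)$, so that $0<x<1$. Then (9) becomes

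$$\begin{aligned}(2A+F)^2\kappa&=\left(\frac Ax+\frac F2\right)\big[2(A+A')x-2(A'-f_0)+F(1+\alpha)x(1-x)\big]\\&=2.2411+0.0150\,x(1-x)-0.1316/x.\end{aligned}$$

This increases with $x$, and at $x=1$ it gives $\kappa=0.4767$. Combining with (5), for every $\Omega>0$ and $\Delta\ge0$ a sufficiently long string at its best spacing satisfies

$$B(0.477)\le W\le B(3/7).\tag{10}$$

At resonance 0.477 can be replaced by 0.454, which gives

$$0.163\,\mu E_0\le W\le0.173\,\mu E_0.\tag{11}$$

Since $0.477<1/2$, a long string is bound more strongly than separate pairs at every field and detuning. Equations (10) and (11) replace the two-atom estimate of [1].

For the hydrogen parameters used there, $\mu=2^7\sqrt2/3^5$ atomic units and $E_0=600$ MV/m, one has $\mu E_0\approx274$ K. The bond energy is then about 45–47 K per atom, against 40 K for pairs. These are model values, since other hydrogen levels also matter at such a field.

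### *Structures that reach the limits*

A second operator bound, valid for both kinds of atoms, gives exact limiting values. Let the atoms fill a block of a lattice of dimension $D=1$ or 2, with couplings that depend only on the difference of the site indices. Suppose that for some $m\ge\Delta$ the matrix

$$w(q)=m+\sum_{r\ne0}T(r)e^{iq\cdot r}$$

is positive definite for almost all $q$.

Let $\xi$ be a finitely supported sequence equal to 1 on the block. For any vectors $\mathbf v_i$ on the block, Parseval's identity and the Cauchy–Schwarz inequality give

$$\Big|\sum_i\mathbf e^\dagger\mathbf v_i\Big|^2\le\Lambda\,\mathbf v^\dagger(T+m)\mathbf v,\qquad \Lambda=\int|\hat\xi(q)|^2\,\mathbf e^\dagger w(q)^{-1}\mathbf e\,\frac{d^Dq}{(2\pi)^D}.$$

This is a matrix inequality, so it also holds with the operators $\mathbf b_i$ in place of $\mathbf v_i$. With $X=\sum_i\mathbf e^\dagger\mathbf b_i$, completing the square gives

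$$H\le(m-\Delta)\sum_in_i-\frac{X^\dagger X}\Lambda+\frac\Omega2(X+X^\dagger)\le(m-\Delta)N+\frac{\Lambda\Omega^2}4.$$

For $D=2$, let $\xi$ vanish outside a block with equal sides. Then $|\hat\xi|^2/N$ is a product of Fejér kernels. For $D=1$, put $\xi=\frac12$ on the two sites next to the block and zero beyond. Then $|\hat\xi|^2/(N+1)$ is a Fejér kernel times $\cos^2(q/2)$. By Fejér's theorem,

$$\limsup_{N\to\infty}\frac EN\le m-\Delta+\frac{\Omega^2}4\lim_{q\to0}\mathbf e^\dagger w(q)^{-1}\mathbf e.\tag{12}$$

This requires that $\mathbf e^\dagger w^{-1}\mathbf e$ (for $D=2$), or its product with $\cos^2(q/2)$ (for $D=1$), extend to a continuous function. We apply (12) three times.

**Straight string.** Choose $m=\Delta=3\zeta J/2>0$. The transverse entries of $w$ are $m-JC(q)>0$. The longitudinal entry is $2J[C(q)-C(\pi)]$. It vanishes only at $q=\pi$, linearly in $1+\cos q$, and equals $7\Delta/3$ at $q=0$. Hence $\limsup E/N\le3\Omega^2/28\Delta$.

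Since $\varepsilon(\kappa)=\kappa\Omega^2/4\Delta+O(\Omega^4/\Delta^3)$, this meets (5). For long strings,

$$W/\varepsilon(1)\to4/7\qquad(\Omega/\Delta\to0).\tag{13}$$

For isotropic atoms, this is $6/7$ of the limit (4) on all three-dimensional structures in a linearly polarized wave.

**Helix.** Place two-level atoms at $\mathbf r_j=R(\cos j\eta,\sin j\eta,j\eta/\sqrt2)$. The tangent makes the angle $\arccos(1/\sqrt3)$ with the field, so the leading $1/r^3$ coupling cancels. With $\tau=|i-j|\eta$,

$$T^{zz}_{ij}=\frac{\mu^2}{R^3}\,\frac{\tau^2-4\sin^2(\tau/2)}{[\tau^2/2+4\sin^2(\tau/2)]^{5/2}}=\frac{\mu^2\,[1+O(\tau^2)]}{12(3/2)^{5/2}R^3\tau}.$$

At fixed $N$, let $\eta\to0$ with $R^3\eta$ constant. The couplings tend to $J/|i-j|$, with any chosen $J>0$, and $E$ depends continuously on them.

For the limiting couplings take $m=2J\ln2$. Then $w(q)=-2J\ln|\sin(q/2)|$ is nonnegative. The function $\cos^2(q/2)/w(q)$ extends continuously and vanishes at $q=0$. So (12) gives $\limsup E/N\le m-\Delta$ for any $m>\Delta$. Together with $E\ge0$, this determines the supremum over all numbers and positions of two-level atoms:

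$$\sup W=\tfrac12\left(\sqrt{\Delta^2+\Omega^2}-\Delta\right)\quad\text{for all }\Omega>0,\ \Delta\ge0.\tag{14}$$

At resonance this is $\mu E_0/2$, about three times the value (11). The spacing tends to zero in this construction, so short-range forces would limit how closely real atoms approach (14).

**Triangular layer.** Place isotropic atoms on a triangular lattice in the plane $xy$ of a circularly polarized field. Choose the spacing so that $m=\mu^2\sum_{\mathbf r\ne0}r^{-3}$ equals $\Delta>0$. The $z$ component decouples in $w$, and

$$w^{zz}=\mu^2\sum_{\mathbf r\ne0}\frac{1-\cos\mathbf q\cdot\mathbf r}{r^3}\ge0.$$

The in-plane block is real and symmetric. To bound it, fix a unit vector in the plane and group the sites into rays $\mathbf p,2\mathbf p,\dots$, with $\mathbf p$ primitive. Let $\gamma$ be the angle between the ray and the vector, and let $t=3\cos^2\gamma-1$ have positive and negative parts $t_\pm$. The ray contributes to the quadratic form of $w$ the amount

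$$\frac{\mu^2}{p^3}\big[\zeta+t\,C(\mathbf q\cdot\mathbf p)\big]\ge\frac{\mu^2\zeta}{p^3}\left(1-\tfrac34t_+-t_-\right).$$

For three rays related by rotations through $120^\circ$, $\sum t=3/2$. Since $-1\le t\le2$, it follows that $\sum t_-\le1$ and $\sum t_+\le5/2$. The three factors in parentheses therefore add up to at least $1/8$, and the in-plane block is at least $m/24$. It is continuous and equals $3m/2$ at $q=0$.

Now (12) gives $\limsup E/N\le\Omega^2/6\Delta$. Using $\varepsilon(2/3)\ge\Omega^2/6\Delta-\Omega^4/36\Delta^3$ and (4), we find for the infinite layer

$$B(2/3)-\frac{\Omega^4}{36\Delta^3}\le W\le B(2/3).\tag{15}$$

The right side bounds every arrangement in three dimensions. Thus, as $\Omega/\Delta\to0$, the layer is optimal to leading order and $W/\varepsilon(1)\to1/3$. Already at $\Delta=2\Omega$ it has more than 90% of the largest possible bond energy.

### *Comparison with sums of pair potentials*

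At resonance and for circular polarization, (4) requires $W<0.0918\,\Omega$. The pair potential of [4] is $C_6/r^6-C_3/r^3$ in the plane, with $C_3=\mu^2/4$ and $C_6=9\mu^4/8\Omega$. For a triangular lattice of unit spacing, $\sum r^{-3}=11.034$ and $\sum r^{-6}=6.376$. At the best spacing this potential gives

$$W_{\rm pair}=\frac{11.034^2}{2\times6.376}\,\frac{C_3^2}{4C_6}=0.1326\,\Omega,$$

which is too large by at least 44%.

The sum of exact pair potentials $U$ also violates (4). Put $\Omega=1$ and $u=\mu^2/r^3\le0.15$ for a pair in the plane. States that are antisymmetric or contain $|z\rangle$ have energy at most $\frac12+2u\le0.8$. In the remaining sector, eliminate the states with zero and two excitations. A number $\lambda>0$ then lies above all its levels if

$$(\lambda^2+\lambda u/2-1)(\lambda^2+\lambda u/2-1/4)>(3\lambda u/2)^2,$$

with both factors positive.

This holds for $\lambda=0.994$ at $u=0.15$ and at $u=0.03$, so $U=E-1<-0.006$ at both points. The highest eigenvalue is convex in $u$, so $U\le-0.2u$ for $u\le0.03$. In a lattice with $u=0.15$ for nearest neighbors, all other pairs have $u<0.03$. Hence

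$$W_{\rm pair}>3\times0.006+\tfrac12(11.034-6)\times0.15\times0.2>0.0935,$$

which exceeds the limit 0.0918. The many-body terms deepen the well of the triangle and the square [9], but they make the well of the infinite layer shallower.

## CONCLUSIONS

Within the resonant dipole model, long straight strings are bound more strongly than pairs, and their bond energy is fixed to a narrow interval by (10) and (11). The largest bond energy over all arrangements is found exactly for two-level atoms at any field (14), and for isotropic atoms in a weak circularly polarized field (15). At resonance, sums of pair potentials overestimate the binding of a monolayer.

The upper limits on binding also hold for quantum motion on the highest potential surface, because kinetic energy is nonnegative. The lower limits refer to atoms at rest. We have not determined the exact optimum for isotropic atoms at resonance or in linear polarization, nor the stability of a straight string against bending. The wave was taken as given, so the results do not establish the self-sustained formations proposed in [1].
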